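\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ip}[2]{(#1\,|\,#2)}

\begin{document}

\title[Gaussian cubature on simple Lie groups]{Which densities on a simple Lie group admit Gaussian cubature?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moody, Motlochov\'a and Patera obtained Gaussian cubature from the short hybrid characters of a simple Lie group, but only Radau cubature from the long ones. We determine all the Jacobi densities and gradings for which Gaussian cubature exists in arbitrarily high degree. In particular this settles the long root case. We also deform the known formulas into continuous families of Gaussian formulas, with explicit coefficients, for every simple group except $E_8$. Finally we prove that no other smooth deformation is possible, provided that the roots defining the grading form a system of type $D_n$ $(n\ge4)$, $E_6$, $E_7$ or $E_8$. In type $A$ we prove this up to one function of one variable.
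\end{abstract}

\maketitle

\section{Introduction}

Every positive density on an interval has Gaussian quadrature formulas of all odd degrees. In several variables such formulas are exceptional, and most of the known ones come from reflection groups. Berens, Schmid and Xu \cite{BSX} found a family by symmetrizing products of one-dimensional formulas. Li and Xu \cite{LX} treated the lattices $A_n$, and Moody and Patera \cite{MP} the Haar measure of any compact simple Lie group. For groups with two root lengths, Moody, Motlochov\'a and Patera \cite{MMP} passed to hybrid characters; for $G_2$ see also \cite{LSX}. Their short root formula is Gaussian, of degree $2M+1$. Their long root formula has the same number of nodes but only degree $2M-1$.

Several deformations have appeared since. Xu \cite{X2} deformed the $A_2$ formula. Van Diejen and Emsiz allowed rational densities, first within the construction of \cite{BSX} in \cite{DE1}, and then by means of Hall--Littlewood polynomials for $SU(n)$ and $Sp(n)$ in \cite{DE2}. Their Hall--Littlewood formula for $SU(n)$ also falls two degrees short of being Gaussian. Bernstein--Szeg\H{o} polynomials for general root systems were studied in \cite{DMR}, and nodes of Bethe ansatz type in \cite{DEZ}. In the negative direction, Xu \cite{X1} excluded Gaussian cubature for a one-parameter family of Jacobi densities of rank two.

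In this paper we ask exactly when Gaussian cubature exists. We answer this completely for Jacobi densities, which include the hybrid ones, and for most groups we answer it for their smooth perturbations too. The new densities have poles along minuscule directions, which need not be directions of roots. We know of no earlier continuous families of Gaussian formulas for the exceptional groups, and of no earlier classification of this kind.

Our existence proof uses two ideas from other work. Locating nodes by a strictly convex function goes back to Yang and Yang, and is used in \cite{DE2,DEZ}. Poisson summation through the resulting map was used recently by van Diejen \cite{D} to compute norms of Hall--Littlewood polynomials of type $A$. For $A_2$, and for symmetric polynomials in the ordinary degree, our families may overlap with those of \cite{X2,DE1,DE2}.

\section{Overview}

The invariant trigonometric polynomials on a maximal torus $\T$ of $\G$ form a polynomial ring $\mathbb C[X_1,\dots,X_n]$. A dominant vector $\eta$ assigns degrees to the $X_j$. Let $\Pi_M$ be the space of polynomials of degree at most $M$. Given a density $v$, we look for a formula
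\begin{equation}\label{cub}
\int_\T fv=\sum_x c_xf(x)\qquad (f\in\Pi_{2M+1})
\end{equation}
with the least conceivable number of nodes, namely $\dim\Pi_M$. The change of variables in \cite{MMP} turns this into cubature over a region in the space of the $X_j$.

It turns out that $\eta$ has to be the co-root of a dominant root $\gamma$. The highest short root gives the {\bf $m$-degree} of \cite{MP,MMP}, and the highest long root gives the {\bf level}. The rest depends on the system $\Phi$ of roots having the length of $\gamma$.

For the Jacobi densities $\prod_{\alpha>0}|1-e^\alpha|^{2k_\alpha}$ the answer is Theorem~\ref{jacobi}. The multiplicity must be $0$ or $1$ outside $\Phi$. On $\Phi$ it must be $1$, unless $\Phi$ is of type $nA_1$, when it is arbitrary. So the long hybrid density always has Gaussian formulas with respect to the level. With respect to the $m$-degree, the degree $2M-1$ of \cite{MMP} can be raised to $2M+1$ for $B_n$ $(n\ge2)$. For $C_n$ $(n\geq3)$, $F_4$ and $G_2$ no choice of nodes achieves this once $M$ is large.

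The deformations are constructed in Theorem~\ref{exist}. The simplest of them,
\begin{equation}\label{vt}
v^{(t)}=\prod_{\beta\in\Phi}(1-e^\beta)\prod_{\alpha\in\Delta\setminus\Phi}\frac{1-e^\alpha}{1-te^\alpha}\,,\qquad -1<t\le1,
\end{equation}
has Gaussian formulas for every $M\ge0$. In the $m$-degree it joins the formula of \cite{MP}, at $t=0$, to the short root formula of \cite{MMP}, at $t=1$.

Theorem~\ref{class} is the converse. For example, on $E_8$ the Haar measure has no smooth deformation at all. On $F_4$ the deformations are given by a real polynomial in one variable, of degree at most $3$ for the $m$-degree and at most $5$ for the level. What the converse leaves open is stated in Remark~\ref{open}.

\section{Basics}

\subsection{Simple Lie groups and gradings}

Let $\G$ be compact, simple and simply connected, of rank $n\ge2$. As in \cite{MMP}, $\Delta$ is the root system, $W$ the Weyl group, $Q,P,Q^\vee,P^\vee$ the usual lattices, $\T=\mathfrak t/Q^\vee$, and $F\subset\mathfrak t$ the closed fundamental simplex. We write $e^\mu(x)=e^{2\pi i\langle\mu,x\rangle}$ and integrate against the normalized Haar measure of $\T$. The {\bf spectrum} of a function is the set of $\mu\in P$ at which its Fourier coefficient is not zero.

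A {\bf density} is a $W$-invariant integrable function on $\T$ that is positive almost everywhere. A $W$-invariant function $k\geq0$ on $\Delta$ defines the Jacobi density
\[v_k=\prod_{\alpha\in\Delta_+}|1-e^\alpha|^{2k_\alpha}.\]
When $k$ takes only the values $0$ and $1$, this is $1$, $|S^s|^2$, $|S^l|^2$ or $|S|^2$. Here $S$ is the Weyl denominator, and $S^s,S^l$ are the denominators of the short and long hybrid characters.

A {\bf grading} is a dominant primitive vector $\eta\in Q^\vee$ with $-\eta\in W\eta$. Put $\deg\mu=\max_{w\in W}\langle\mu,w\eta\rangle$. Let $\Pi_M$ consist of the invariant trigonometric polynomials whose spectrum satisfies $\deg\mu\le M$, and let $N_M=\dim\Pi_M$. This space is closed under complex conjugation. By triangularity it is the space of polynomials of degree at most $M$ in the fundamental characters (or hybrid characters) $X_j$, where $X_j$ has degree $\langle\omega_j,\eta\rangle$.

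\subsection{Gaussian formulas}\label{gauss}

We recall some standard facts, cf.\ \cite{DX}. Suppose that \eqref{cub} holds with nodes in $F$. If $f\in\Pi_M$ vanishes at the nodes then $\int|f|^2v=0$, so there are at least $N_M$ nodes. The formula is {\bf Gaussian} if there are exactly $N_M$. In that case every function on the nodes is the restriction of a unique element of $\Pi_M$, and squaring the Lagrange polynomials shows that $c_x>0$.

Spread each $c_x$ evenly over the orbit $Wx\subset\T$. This gives a positive invariant measure $\cQ_M$, which agrees with $v\,dx$ on every $e^\mu$ with $\deg\mu\le2M+1$. Hence $\cQ_M\to v\,dx$ weakly along any infinite set of $M$ for which Gaussian formulas exist.

Let $f\in\Pi_{M+1}$, and let $f'$ be its orthogonal projection on $\Pi_M$ in $L^2(v)$. Then $f-f'$ is also orthogonal to $\Pi_M$ in $L^2(\cQ_M)$, so it vanishes at the nodes. Therefore
\begin{equation}\label{proj}
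\|f\|_{\cQ_M}=\|f'\|_v\,.
\end{equation}

\subsection{Roots of one length}

Let $\gamma$ be a dominant root, and put $\eta=\gamma^\vee$, $\Phi=W\gamma$ and $L=\Z\Phi$. Identify $\mathfrak t$ with $\mathfrak t^*$ by the invariant inner product for which $\ip\gamma\gamma=2$. Then $\deg\mu=\max_{\beta\in\Phi}\ip\mu\beta$. The root system $\Phi$ is simply laced. It is of type $nA_1$ for the short roots of $B_n$ and the long roots of $C_n$ $(n\ge2)$, and is irreducible in all other cases.

For $\kappa\in L$, let $\ell(\kappa)$ be the least number of roots of $\Phi$ with sum $\kappa$.

\begin{lem}\label{length}
We have $|\kappa|^2\ge2\ell(\kappa)$. There is an $\varepsilon>0$ such that $|\kappa|^2\ge(2+\varepsilon)\ell(\kappa)$ whenever this inequality is strict. If equality holds and $\kappa=\beta_1+\dots+\beta_\ell$ is a shortest expression, then the $\beta_i$ are mutually orthogonal, and each $\alpha\in\Delta$ is orthogonal to all but at most two of them.
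\end{lem}

\begin{proof}
In a shortest expression $\ip{\beta_i}{\beta_j}\ge0$, since otherwise $\beta_i+\beta_j\in\Phi\cup\{0\}$. This gives the inequality and the orthogonality. The number $\varepsilon$ exists because $\ell(\kappa)=O(|\kappa|)$.

Suppose that equality holds. A root $\alpha\notin\Phi$ makes an angle with each $\beta_i$ whose squared cosine is $0$ or at least $\frac12$, so Bessel's inequality proves the last claim for it. If $\alpha\in\Phi$, reflections in the $\beta_i$ let us assume that all $\ip\alpha{\beta_i}\ge0$. Were $\ip\alpha\kappa\ge3$, we would have $|\kappa-\alpha|^2\le2\ell-4$. Then $\ell(\kappa-\alpha)\le\ell-2$, and so $\ell(\kappa)<\ell$, which is absurd.
\end{proof}

Call a primitive vector $\nu\in P$ {\bf flat} if, for some $d_\nu>0$, all the numbers $\ip\nu\beta$, $\beta\in\Phi$, lie in $\{0,\pm d_\nu\}$. The flat weights form a finite $W$-stable set $\cN=-\cN$. When $\Phi$ is irreducible, the vectors $\nu/d_\nu$ are its minuscule weights. Every root in $\Delta\setminus\Phi$ is a positive multiple of a flat weight. Consequently, if $\mu\in\Delta\cup\cN$ and $\beta,\beta'\in\Phi$ are orthogonal, then
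\begin{equation}\label{same}
\ip\mu\beta\ip\mu{\beta'}\ne0\quad\Longrightarrow\quad|\ip\mu\beta|=|\ip\mu{\beta'}|\,.
\end{equation}

\subsection{Bernstein--Szeg\H{o} densities}

\begin{defn}
A {\bf Bernstein--Szeg\H{o} density} for $\Phi$ is an integrable function that is a positive multiple of
\begin{equation}\label{BS}
|S|^2\Big/\prod_{\nu\in\cN}p_\nu(e^\nu)\,,
\end{equation}
where the $p_\nu$ are polynomials without zeros in $|z|<1$, with $p_\nu(0)=1$, $p_{w\nu}=p_\nu$ and $p_{-\nu}(z)=\overline{p_\nu(\bar z)}$. Put $r_\nu=\deg p_\nu$. The density is {\bf admissible} if, for all orthogonal $\beta,\beta'\in\Phi$,
\begin{equation}\label{adm}
\sum_{\substack{\nu\in\cN\\ \ip\nu\beta>0,\ \ip\nu{\beta'}>0}}r_\nu\ip\nu\beta\ \le
\sum_{\substack{\alpha\in\Delta\\ \ip\alpha\beta>0,\ \ip\alpha{\beta'}>0}}\ip\alpha\beta\,.
\end{equation}
\end{defn}

Counting the terms of \eqref{adm} gives Table~\ref{tab}.

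\begin{table}[ht]
\footnotesize
\begin{tabular}{|l|c|l|l|}\hline
$\G$, $\gamma$&$\Phi$&orbits in $\cN$&condition \eqref{adm}\\\hline\hline
$A_n$&$A_n$&$\omega_1,\dots,\omega_n$&$\sum_{j=2}^{n-1}\binom{n-3}{j-2}r_{\omega_j}\le2$\\
$B_n$ $(n\ge3)$, long&$D_n$&$e_1$;\ $\frac12(1,\dots,1)$&$r\le2n-3$;\ $2^{n-4}r'\le4$ if $n\ge4$\\
$C_n$ $(n\ge3)$, short&$D_n$&$e_1$;\ $(1,\dots,1)$&$r\le2n-2$;\ $2^{n-3}r'\le4$ if $n\ge4$\\
$D_4$&$D_4$&three minuscule&$r,r',r''\le4$\\
$D_n$ $(n\ge5)$&$D_n$&$e_1$;\ two half-spin&$r\le2n-4$;\ $2^{n-5}(r'+r'')\le4$\\
$E_6$&$E_6$&two opposite minuscule&$r=r'\le3$\\
$E_7$&$E_7$&one minuscule&$r\le4$\\
$E_8$&$E_8$&none&none\\
$F_4$, long&$D_4$&short roots&$r\le5$\\
$F_4$, short&$D_4$&long roots&$r\le3$\\
$G_2$, either&$A_2$&$\Delta\setminus\Phi$&none\\\hline
\end{tabular}
\medskip
\caption{Admissibility for irreducible $\Phi$. The degrees of the $p_\nu$ on the orbits listed are $r,r',r''$, in that order.}\label{tab}
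\end{table}

The growth of \eqref{BS} in imaginary directions is measured by the $W$-invariant function
\[\psi(y)=\tfrac12\sum_{\alpha\in\Delta}|\ip\alpha y|-\tfrac12\sum_{\nu\in\cN}r_\nu|\ip\nu y|\,.\]

\begin{lem}\label{psi}
If \eqref{adm} holds and $|\kappa|^2=2\ell(\kappa)$, then $\psi(\kappa)\le\ell(\kappa)\psi(\gamma)$.
\end{lem}

\begin{proof}
Take a shortest expression $\kappa=\sum\beta_i$ and put $D(\mu)=\sum_i|\ip\mu{\beta_i}|-|\ip\mu\kappa|$. Let $D_{ij}$ be the same quantity for the pair $\beta_i,\beta_j$. For $\alpha\in\Delta$, Lemma~\ref{length} gives $D(\alpha)=\sum_{i<j}D_{ij}(\alpha)$. If $\nu\in\cN$ pairs positively with $a$ of the $\beta_i$ and negatively with $b$ of them, then $D(\nu)=2d_\nu\min(a,b)\le2d_\nu ab=\sum_{i<j}D_{ij}(\nu)$. Hence
\[2\bigl(\ell(\kappa)\psi(\gamma)-\psi(\kappa)\bigr)\ge\sum_{i<j}\Bigl(\sum_\alpha D_{ij}(\alpha)-\sum_\nu r_\nu D_{ij}(\nu)\Bigr).\]
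By \eqref{same}, each bracket is four times the right side minus the left side of \eqref{adm} for the pair $\beta_i,-\beta_j$.
\end{proof}

\section{Integration formulas}

\subsection{The nodes}

Let $v$ be the density \eqref{BS}, and assume for now that the $p_\nu$ have no zeros on $|z|=1$. Put
\[K=M+1+\ip\rho\gamma,\qquad K_0=M+1+\tfrac12\psi(\gamma),\]
where $\rho$ is half the sum of the positive roots. Define $\Theta:\mathfrak t\to\mathfrak t$ by
\[\Theta(x)=Kx-\frac1{2\pi}\sum_{\nu\in\cN}\frac{\nu}{d_\nu}\arg p_\nu(e^\nu(x))\,,\]
where $\arg p_\nu$ is continuous on the closed disc and vanishes at $0$. With $L^*$ the lattice dual to $L$, our nodes are
\[\mathcal F_M=\Theta^{-1}(L^*\cap KF^\circ)\,.\]

\begin{prop}\label{nodes}
If $K_0>0$, then $\Theta$ is a diffeomorphism with positive definite derivative, it maps $F^\circ$ onto $KF^\circ$, and $|\mathcal F_M|=N_M$.
\end{prop}

\begin{proof}
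By Schur's lemma $\sum_\nu(r_\nu/d_\nu)\,\nu\otimes\nu=bI$ for some $b$. Evaluating at $\gamma$ gives $2b=\sum r_\nu|\ip\nu\gamma|$, so that $K_0=K-b/2$. On $|z|=1$ we have $\operatorname{Re}(zp_\nu'/p_\nu)\le r_\nu/2$. Hence
\[\Theta'(x)=KI-\sum_\nu\frac{\nu\otimes\nu}{d_\nu}\operatorname{Re}\frac{e^\nu p_\nu'(e^\nu)}{p_\nu(e^\nu)}\ \ge\ K_0I\,,\]
and $\Theta$ is a diffeomorphism. It satisfies $\Theta(wx+q)=w\Theta(x)+Kq$ for $w\in W$ and $q\in Q^\vee$. So it maps each mirror of the affine Weyl group onto its $K$-fold dilate. As $F^\circ$ is the only bounded region cut out by its $n+1$ walls, $\Theta(F^\circ)=KF^\circ$.

If $\gamma$ is the highest root then $L^*=P$, and the points of $L^*\cap KF^\circ$ are the $\lambda+\rho$ with $\lambda$ dominant and $\ip\lambda\gamma\le M$. Otherwise $L^*=P^\vee$, and they are the $\sum(t_i+1)\omega_i^\vee$ with $t_i\ge0$ and $\sum m_it_i\le M$. Here the $m_i$ are the coefficients of the highest root, which are a permutation of the coefficients of $\gamma^\vee$. In both cases there are $N_M$ points.
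\end{proof}

\subsection{The cubature formulas}

\begin{thm}\label{exist}
An admissible Bernstein--Szeg\H{o} density $v$ has a Gaussian formula of degree $2M+1$ for all $M\ge M_0$, where $M_0$ depends only on $\G$, $\gamma$ and the $r_\nu$. If $\psi$ is subadditive, one can take $M_0=0$. When the $p_\nu$ have no zeros on the unit circle, the formula is
\begin{equation}\label{main}
\int_\T fv=\frac{|W|}{[P:L]}\sum_{x\in\mathcal F_M}\frac{f(x)v(x)}{\det\Theta'(x)}\qquad(f\in\Pi_{2M+1}).
\end{equation}
\end{thm}

\begin{proof}
We first show that for $M\geq M_0$,
\begin{equation}\label{gap}
K_0>0\qquad\text{and}\qquad K_0|\kappa|^2-\psi(\kappa)>(2M+1)\ell(\kappa)\quad(0\ne\kappa\in L).
\end{equation}
If $|\kappa|^2=2\ell(\kappa)$, then $K_0|\kappa|^2-\psi(\kappa)\geq(2M+2)\ell(\kappa)$ by Lemma~\ref{psi}. For the other $\kappa$ we have $|\kappa|^2\ge(2+\varepsilon)\ell(\kappa)$ and $\psi(\kappa)=O(\ell(\kappa))$, which suffices for large $M$. If $\psi$ is subadditive, then $\psi(\gamma)\ge0$ and $\psi(\kappa)\le\ell(\kappa)\psi(\gamma)$ for all $\kappa$, so \eqref{gap} holds for all $M\ge0$.

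Suppose that there are no zeros on the circle, and let $g$ be smooth on $\T$. The function $(g/\det\Theta')\circ\Theta^{-1}$ is smooth on $\mathfrak t/KQ^\vee$. Sum its Fourier series over the subgroup $L^*/KQ^\vee$, which has order $K^n[P:L]$, and change variables in the Fourier coefficients. The result is
\begin{equation}\label{poisson}
\frac1{[P:L]}\sum_{x\in\T,\ \Theta(x)\in L^*}\frac{g(x)}{\det\Theta'(x)}=\sum_{\kappa\in L}\int_\T g\,e^{2\pi i\ip\kappa\Theta}\,.
\end{equation}
Take $g=fv$. This function is invariant and vanishes on the mirrors, so the left side is the right side of \eqref{main}. It remains to see that the terms with $\kappa\ne0$ vanish.

Put $m_\nu=\ip\nu\kappa/d_\nu\in\Z$. Combining the factors for $\nu$ and $-\nu$, we find
\[v\,e^{2\pi i\ip\kappa\Theta}=e^{K\kappa}\prod_{\alpha\in\Delta}(1-e^\alpha)\prod_{m_\nu>0}\frac{\overline{p_\nu(e^\nu)}^{\,m_\nu-1}}{p_\nu(e^\nu)^{m_\nu+1}}\prod_{m_\nu=0}\frac1{p_\nu(e^\nu)}\,.\]
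Each $1/p_\nu$ is an absolutely convergent power series. So every $\mu$ in the spectrum of this product satisfies
\[\ip\mu\kappa\ge K|\kappa|^2-\tfrac12\sum_{\alpha\in\Delta}|\ip\alpha\kappa|-\sum_{m_\nu>0}r_\nu(m_\nu-1)\ip\nu\kappa=K_0|\kappa|^2-\psi(\kappa),\]
where we used $\sum_{m_\nu>0}r_\nu m_\nu\ip\nu\kappa=\frac b2|\kappa|^2$. On the spectrum of $f$ we have $\ip\mu\kappa\ge-(2M+1)\ell(\kappa)$. By \eqref{gap} the integrand has no constant term. This proves \eqref{main}, which is Gaussian by Proposition~\ref{nodes}.

In general, replace $p_\nu(z)$ by $p_\nu(sz)$ and let $s\uparrow1$. Since $|1-z|\le2|1-sz|$ for $|z|\le1$, the densities converge to $v$ in $L^1$ by dominated convergence. The nodes stay in $F$, and the coefficients are positive with bounded sum. A subsequence of the formulas therefore converges to a formula for $v$ with at most $N_M$ nodes.
\end{proof}

\subsection{The hybrid cases}

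\begin{cor}\label{hybrid}
For $-1<t\le1$ the density \eqref{vt} has a Gaussian formula of degree $2M+1$ for every $M\ge0$. In particular, let $\gamma$ be long, let $\rho^l$ be half the sum of the positive long roots, and put $h^l=1+\ip{\rho^l}\gamma$. Then, for all $f$ of level at most $2M+1$,
\begin{equation}\label{long}
\int_\T f|S^l|^2=\frac1{[P:L](M+h^l)^n}\sum_{\lambda}|Wx_\lambda|\,f(x_\lambda)\,|S^l(x_\lambda)|^2,\qquad x_\lambda=\frac{\lambda+\rho^l}{M+h^l}\,,
\end{equation}
where $\lambda$ runs over the $N_M$ dominant weights with $\ip\lambda\gamma\le M$, and $Wx_\lambda$ is the orbit in $\T$.
\end{cor}

\begin{proof}
Here $\psi(y)$ is $\frac12\sum_{\beta\in\Phi}|\ip\beta y|$, or $\frac12\sum_{\alpha\in\Delta}|\ip\alpha y|$ if $t=0$. Both are subadditive, so Theorem~\ref{exist} applies. For \eqref{long} take $t=1$, so that $K_0=M+h^l$, and use \eqref{poisson} with $\Theta(x)=K_0x$ and $g=f|S^l|^2$. The spectrum of $|S^l|^2e^{K_0\kappa}$ again satisfies $\ip\mu\kappa\ge K_0|\kappa|^2-\psi(\kappa)$, so only $\kappa=0$ contributes. The function $S^l$ vanishes on the walls of $F$ that belong to long roots, and the remaining points of $K_0^{-1}P\cap F$ are the $x_\lambda$.
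\end{proof}

The grid in \eqref{long} is that of Hrivn\'ak and Walton \cite{HW}, who proved the discrete orthogonality of orbit functions on it.

\section{Densities that admit Gaussian cubature}

In this section $v=v_ke^u$, where $u$ is real, $W$-invariant, and has an absolutely convergent Fourier series $\sum\hat u(\mu)e^\mu$. Every smooth real invariant function $u$ qualifies.

\subsection{Equations satisfied by the nodes}

Suppose that $k$ takes only the values $0$ and $1$, and let $\Delta'=\{\alpha\mid k_\alpha=1\}$. Given a root $\beta$, the set $\{\alpha\in\Delta'\mid\ip\alpha\beta>0\}$ is stable under $\alpha\mapsto-r_\beta\alpha$, where $r_\beta$ is the reflection in $\beta$. So its sum is a multiple $a\beta$ of $\beta$, and its cardinality is odd exactly when $k_\beta=1$. We define the continuous unimodular function
\begin{equation}\label{sigma}
\sigma_\beta=(-1)^{1-k_\beta}\,e^{a\beta}\exp\Bigl(\sum_\mu\operatorname{sgn}\ip\mu\beta\,\hat u(\mu)e^\mu\Bigr).
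\end{equation}

\begin{prop}\label{bethe}
Let $k\ge0$ and let $\eta$ be any grading. Suppose that $v$ has Gaussian formulas $\cQ_M$ for infinitely many $M$. Then $\eta=\gamma^\vee$ for a dominant root $\gamma$. If $k$ takes only the values $0$ and $1$, then also
\begin{equation}\label{asym}
\bigl\|e^{-(M+1)\beta}-\sigma_\beta\bigr\|_{\cQ_M}\longrightarrow0\qquad(\beta\in\Phi).
\end{equation}
\end{prop}

\begin{proof}
Put
\[G=\exp\Bigl(\sum_{\langle\mu,\eta\rangle>0}\hat u(\mu)e^\mu\Bigr)\prod_{\langle\alpha,\eta\rangle>0}(1-e^\alpha)^{k_\alpha}.\]
This function is continuous, with spectrum in $\langle\cdot,\eta\rangle\ge0$. Moreover $v=|G|^2v'$, where $v'$ has spectrum in $\eta^\perp$. Given $\varepsilon>0$, there is a trigonometric polynomial $\phi$ with spectrum in $\langle\cdot,\eta\rangle\le0$ such that $\|\phi-1/\overline G\|_v<\varepsilon$. Indeed, replace each $1-e^\alpha$ in $G$ by $1-se^\alpha$, let $s\uparrow1$ using dominated convergence, and truncate the series.

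Choose $\mu_0\in P\cap\eta^\perp$ whose stabilizer in $W$ fixes $\eta^\perp$ pointwise. This stabilizer is $\{1,r_\gamma\}$ if $\eta$ is a co-root $\gamma^\vee$, and is trivial otherwise. Choose $\lambda=\lambda_M\in P$ with $\langle\lambda,\eta\rangle=M+1$ and within bounded distance of the line through $\eta$. For $0\le j<|W\mu_0|$ put
\[f_j=\sum_{w\in W}w\bigl(e^{\lambda+j\mu_0}\phi\bigr).\]
There is a $c<1$ with $\langle\lambda,\eta'\rangle\le cM+O(1)$ for all $\eta'\in W\eta\setminus\{\eta\}$. Hence $f_j\in\Pi_{M+1}$ for large $M$.

If $g\in\Pi_M$, then $e^{\lambda+j\mu_0}\,\overline g\,v/\overline G=e^{\lambda+j\mu_0}\,\overline g\,Gv'$ has spectrum in $\langle\cdot,\eta\rangle\ge1$, and so has integral zero. Therefore
\[\Bigl|\int f_j\overline gv\Bigr|=|W|\,\Bigl|\int e^{\lambda+j\mu_0}(\phi-1/\overline G)\,\overline gv\Bigr|\le|W|\,\varepsilon\|g\|_v\,,\]
and \eqref{proj} gives $\|f_j\|_{\cQ_M}\le|W|\varepsilon$.

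We now isolate the terms that come from the stabilizer of $\mu_0$. Write
\[\prod_{\mu\in W\mu_0\setminus\{\mu_0\}}(z-e^\mu)=\sum_jb_jz^j,\qquad V=\sum_jb_je^{j\mu_0},\qquad Z=\sum_{w\mu_0=\mu_0}w(e^\lambda\phi).\]
The $b_j$ and $V\neq0$ are fixed trigonometric polynomials, and $\sum b_jf_j=VZ$. Thus $\|VZ\|_{\cQ_M}\le C\varepsilon$ for large $M$, with $C$ independent of $\varepsilon$.

If $\eta$ is not a co-root then $|Z|=|\phi|$, and weak convergence gives $\|V\phi\|_v\le C\varepsilon$. Letting $\varepsilon\to0$ yields $V/\overline G=0$ almost everywhere, which is false. So $\eta=\gamma^\vee$.

Now $r_\gamma G=\overline G$ and $Z=e^\lambda(\phi+e^{-(M+1)\gamma}r_\gamma\phi)$. The continuous functions $|G|^2\phi-G$ and $|G|^2r_\gamma\phi-\overline G$ have norm $O(\varepsilon)$ in $L^2(v)$, hence also in $L^2(\cQ_M)$ for large $M$. Multiplying $VZ$ by $|G|^2e^{-\lambda}$, we conclude that
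\[\bigl\|V(G+e^{-(M+1)\gamma}\overline G)\bigr\|_{\cQ_M}\longrightarrow0.\]
If $k$ takes only the values $0$ and $1$, then $G=-\sigma_\gamma\overline G$. By weak convergence, $\limsup_M\cQ_M\{|VG|\le\delta\}$ tends to $0$ with $\delta$. This proves \eqref{asym} for $\gamma$, and the other roots of $\Phi$ follow by symmetry.
\end{proof}

\subsection{Triples of roots}

\begin{prop}\label{flat}
Let $\Phi$ be irreducible, let $k$ take only the values $0$ and $1$, and suppose that $v$ has Gaussian formulas for infinitely many $M$. Then $k_\gamma=1$, and every nonzero weight in the spectrum of $u$ is a positive multiple of a flat weight.
\end{prop}

\begin{proof}
Let $\beta_1+\beta_2+\beta_3=0$ in $\Phi$; such triples exist since $\Phi$ is irreducible. By \eqref{asym} and weak convergence, $\sigma_{\beta_1}\sigma_{\beta_2}\sigma_{\beta_3}=1$. In other words $(-1)^{1-k_\gamma}e^U=1$, where
\[U=\sum_\mu\Bigl(\sum_{i=1}^3\operatorname{sgn}\ip\mu{\beta_i}\Bigr)\hat u(\mu)e^\mu.\]
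Since $U$ is continuous, it is constant, and since it has mean zero, $U=0$. Thus $k_\gamma=1$. A sum of three nonzero signs is not zero, so each $\mu$ in the spectrum of $u$ is orthogonal to some root of every such triple.

Let $\mu\ne0$ be in the spectrum, and choose simple roots of $\Phi$ for which $\mu$ is dominant. Take any simple root $\beta$ with $\ip\mu\beta>0$. Climb from $\beta$ to the highest root $\theta$ of $\Phi$ through positive roots, adding one simple root at a time. By the previous paragraph every added root is orthogonal to $\mu$. Hence $\ip\mu\beta=\ip\mu\theta$. So $\mu$ takes only the values $0$ and $\ip\mu\theta$ on the simple roots, and therefore on all positive roots.
\end{proof}

In this situation we can write
\begin{equation}\label{q}
e^{-u}=e^{-\hat u(0)}\prod_{\nu\in\cN}q_\nu(e^\nu),\qquad q_\nu(z)=\exp\Bigl(-\sum_{j\ge1}\hat u(j\nu)z^j\Bigr).
\end{equation}
Both $q_\nu$ and $1/q_\nu$ are absolutely convergent power series on the closed disc.

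\begin{lem}\label{ray}
Let $\Phi$ be irreducible and $\beta\in\Phi$. Let $\cN'$ be a set of flat weights $\nu$ with $\ip\nu\beta>0$. If $\prod_{\nu\in\cN'}q_\nu(e^\nu)$ is a trigonometric polynomial, then $q_\nu$ is a polynomial for each $\nu\in\cN'$.
\end{lem}

\begin{proof}
Suppose that $\nu/d_\nu=\sum c_i\nu_i/d_{\nu_i}$ with $c_i>0$ and $\nu,\nu_i\in\cN'$. Pairing with $\beta$ gives $\sum c_i=1$. So $\ip{\nu_i}\zeta=d_{\nu_i}$ for every $\zeta\in\Phi$ with $\ip\nu\zeta>0$. These $\zeta$ span a nonzero subspace that is stable under the reflections of $\Phi$, hence the whole space. Therefore $\nu_i=\nu$. It follows that the terms of the product along the ray through $\nu$ are exactly those of $q_\nu(e^\nu)$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{class}
Let $\Phi$ be irreducible, and let $v=v_ke^u$, where $k$ takes only the values $0$ and $1$. Assume either that $\Phi$ is not of type $A$ (counting $D_3$ as $A_3$), or that $e^{-u}$ is a trigonometric polynomial. Then the following are equivalent:
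\begin{enumerate}
\item[(a)] $v$ has a Gaussian formula of degree $2M+1$ for infinitely many $M$;
\item[(b)] $v$ has one for all sufficiently large $M$;
\item[(c)] $v$ is an admissible Bernstein--Szeg\H{o} density.
\end{enumerate}
\end{thm}

\begin{proof}
In view of Theorem~\ref{exist} we need only derive (c) from (a). By Proposition~\ref{flat}, $\Phi\subset\Delta'$ and \eqref{q} holds. Put $p_\nu=(1-z^i)q_\nu$ if $i\nu\in\Delta\setminus\Delta'$ for some $i>0$, and $p_\nu=q_\nu$ otherwise. Then $v$ is a multiple of \eqref{BS}. We must show that the $q_\nu$ are polynomials and that \eqref{adm} holds.

Fix orthogonal roots $\beta,\beta'\in\Phi$, and put
\[\kappa=\beta+\beta',\qquad m_\nu=\ip\nu\kappa/d_\nu,\qquad \Phi_\kappa=\{\zeta\in\Phi\mid\ip\zeta\kappa=2\}.\]
The other roots of $\Phi$ have $\ip\zeta\kappa\le1$. If $\zeta\in\Phi_\kappa$, then $\kappa-\zeta$ is a root in $\Phi_\kappa$ orthogonal to $\zeta$. So \eqref{same} shows that, for $\mu\in\Delta\cup\cN$,
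\begin{equation}\label{cone}
\ip\mu\kappa>0\quad\Longrightarrow\quad\ip\mu\zeta\ge0\ \text{ for all }\zeta\in\Phi_\kappa.
\end{equation}

Let $Y$ be the set of $\mu\in P$ with $\ip\mu\zeta\ge1$ for all $\zeta\in\Phi_\kappa$. For fixed $\mu\in Y$ and large $M$, the weight $\mu-(M+1)\kappa$ has degree at most $2M+1$. Hence
\[\int e^{\mu-(M+1)\kappa}\,d\cQ_M=\int e^{\mu-(M+1)\kappa}\,v\,.\]
The right side tends to zero by the Riemann--Lebesgue lemma. The limit of the left side is given by \eqref{asym}, and we obtain
\begin{equation}\label{Y}
\int e^\mu\sigma_\beta\sigma_{\beta'}v=0\qquad(\mu\in Y).
\end{equation}

Let $\tau$ be the sum of the $\alpha\in\Delta'$ with $\ip\alpha\kappa>0$, and put
\[A=\prod_{m_\nu=2}q_\nu(e^\nu),\qquad B=\prod_{\alpha\in\Delta'\cap\kappa^\perp}(1-e^\alpha)\prod_{m_\nu=0}q_\nu(e^\nu)^{-1}.\]
The function $B$ is positive almost everywhere and has spectrum in $\kappa^\perp$. By \eqref{sigma} and \eqref{q}, up to a nonzero constant factor,
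\[\sigma_\beta\sigma_{\beta'}v=e^{a\kappa-\tau}\,\overline A\,B\prod_{\alpha\in\Delta',\ \ip\alpha\kappa>0}(1-e^\alpha)^2\prod_{m_\nu>0}q_\nu(e^\nu)^{-m_\nu-1}.\]
By \eqref{cone}, the set $Y$ is stable under adding any $\alpha$ or $\nu$ that occurs in the last two products. So \eqref{Y} remains true if we multiply the integrand by the corresponding $q_\nu(e^\nu)^{m_\nu+1}$ and $(1-se^\alpha)^{-2}$, where $s<1$. Letting $s\uparrow1$, we get by dominated convergence
\begin{equation}\label{Y2}
\int e^{\mu+a\kappa-\tau}\,\overline A\,B=0\qquad(\mu\in Y).
\end{equation}

For $\zeta\in\Phi_\kappa$, the definition of $a$ and \eqref{cone} give
\[\ip{a\kappa-\tau}\zeta=\sum_{\alpha\in\Delta'\cap\kappa^\perp,\ \ip\alpha\zeta>0}\ip\alpha\zeta=:j_0\,.\]
This number does not depend on $\zeta$. It is the same for $\beta$ and $\beta'$, and any other $\zeta\in\Phi_\kappa$ is the image of $\beta$ under $r_{\beta-\zeta}$, which fixes $\kappa$. Taking $\zeta=\beta$ and applying $r_{\beta'}$, we see that $j_0$ is the contribution of $\Delta'$ to the right side of \eqref{adm}.

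If $m_\nu=2$, then $\ip\nu\zeta=d_\nu$ for all $\zeta\in\Phi_\kappa$. So $A=\sum_{j\ge0}A_j$, where $A_j$ is a trigonometric polynomial whose spectrum satisfies $\ip\mu\zeta=j$ for all these $\zeta$, and $\ip\mu\kappa=2j$. For $j>j_0$ the spectrum of $e^{\tau-a\kappa}A_j$ lies in $Y$, and \eqref{Y2} gives
\[0=\int A_j\overline AB=\int|A_j|^2B.\]
Thus $A_j=0$ for $j>j_0$. By Lemma~\ref{ray} the $q_\nu$ with $m_\nu=2$ are polynomials, and then $\sum_{m_\nu=2}d_\nu\deg q_\nu\le j_0$. Adding the contribution of $\Delta\setminus\Delta'$ to both sides gives \eqref{adm}.

If $\Phi$ is not of type $A$, Table~\ref{tab} shows that every orbit in $\cN$ occurs on the left of \eqref{adm} for some pair $\beta,\beta'$. So all the $q_\nu$ are polynomials. If instead $e^{-u}$ is a trigonometric polynomial, put $E=\prod_{\ip\nu\gamma>0}q_\nu(e^\nu)$. This is a constant times $e^{-u}\prod_{\ip\nu\gamma\le0}q_\nu(e^\nu)^{-1}$, so $\ip\cdot\gamma$ is bounded above on its spectrum. Hence $E$ is a trigonometric polynomial, and Lemma~\ref{ray} applies again, since every orbit in $\cN$ occurs in $E$.
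\end{proof}

\begin{remark}\label{open}
The irreducible $\Phi$ of type $A$ occur for $A_n$, $G_2$, $B_3$ and $C_3$. There, with no assumption on $e^{-u}$, the proof shows that (a) implies (c) with one exception. Along the weights of the defining representation of $\Phi$ and its dual, $p_\nu$ might be an infinite power series. We have not been able to decide whether this can happen. These directions do not occur in \eqref{adm}, so every such density is a uniform limit of densities satisfying (b). For $\Phi$ of type $nA_1$ we do not classify the smooth densities; by \cite{BSX} they can involve an arbitrary function of one variable.
\end{remark}

\section{Jacobi densities}

\subsection{Jacobi polynomials}

We use the following results of Heckman and Opdam \cite[Part I]{HS}, \cite{O}, valid for any reduced root system and $k\ge0$. Let $\rho(k)=\frac12\sum_{\alpha>0}k_\alpha\alpha$. For dominant $\lambda$ there is an invariant polynomial $P_\lambda=\sum_{\mu\preceq\lambda}c_\mu e^\mu$, determined by $c_\lambda=1$ and
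\begin{equation}\label{rec}
\bigl(|\lambda+\rho(k)|^2-|\mu+\rho(k)|^2\bigr)c_\mu=2\sum_{\alpha>0}k_\alpha\sum_{j\ge1}\ip{\mu+j\alpha}\alpha\,c_{\mu+j\alpha}\,.
\end{equation}
The $P_\lambda$ are mutually orthogonal in $L^2(v_k)$. For strictly dominant $\lambda$,
\begin{equation}\label{norm}
\|P_\lambda\|^2=|W|\prod_{\alpha>0}g_\alpha\bigl(\langle\lambda+\rho(k),\alpha^\vee\rangle\bigr),\qquad g_\alpha(s)=\frac{\Gamma(s+k_\alpha)\Gamma(s-k_\alpha+1)}{\Gamma(s)\Gamma(s+1)}\,.
\end{equation}

The next proof begins with a weighted form of a known necessary condition for Gaussian cubature, cf.\ \cite{L}.

\begin{prop}\label{zeroone}
Let $\eta=\gamma^\vee$, and suppose that $v_k$ has Gaussian formulas for infinitely many $M$. Then $k_\alpha\in\{0,1\}$ for every root $\alpha\ne\gamma$ with $\ip\alpha\gamma>0$.
\end{prop}

\begin{proof}
Let $M$ be one of these values, and let $\mathcal V$ be the orthogonal complement of $\Pi_M$ in $\Pi_{M+1}$. It is spanned by the $P_\lambda$ with $\ip\lambda\gamma=M+1$. For $f\in\mathcal V$, let $f^\gamma$ be the sum of the terms of $f$ with $\ip\mu\gamma=M+1$.

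Elements $f,g$ of $\mathcal V$ vanish at the nodes, so $\int f\overline gv_k$ is the error of the formula at $f\overline g$. This error depends only on $f\overline g$ modulo $\Pi_{2M+1}$, that is, on the terms of $f\overline g$ with $\ip\mu\gamma=2M+2$. Since $g$ is invariant under $r_\gamma$, these terms add up to $e^{(M+1)\gamma}f^\gamma\overline{g^\gamma}$. Therefore
\begin{equation}\label{hankel}
\int f\overline gv_k\ \text{ depends only on }\ f^\gamma\overline{g^\gamma}\qquad(f,g\in\mathcal V).
\end{equation}

Let $\Delta_\gamma=\Delta\cap\gamma^\perp$, with Weyl group $W_\gamma$. For $\ip\mu\gamma=\ip\lambda\gamma$, the recursion \eqref{rec} reduces to the one for $\Delta_\gamma$. So $P_\lambda^\gamma$ is the Jacobi polynomial of $\Delta_\gamma$. Write $\|\cdot\|_\gamma$ for the norm given by the Jacobi density of $\Delta_\gamma$.

Fix $\tau\in P\cap\gamma^\perp$, dominant for $\Delta_\gamma$, and let $\chi$ be its $W_\gamma$-orbit sum. Fix a strictly dominant vector $y$ with $\ip y\gamma=1$. Choose $\lambda=(M+1)y+O(1)$ in $P$ with $\ip\lambda\gamma=M+1$, and put $\mu=\lambda+\tau$. Expand $\chi P_\lambda^\gamma$ and $\overline\chi P_\mu^\gamma$ in the Jacobi polynomials of $\Delta_\gamma$. For large $M$ the highest weight of each product is dominant for $\Delta$. So are all the indices in the expansions, since subtracting simple roots of $\Delta_\gamma$ does not decrease the pairings with the other simple co-roots. Thus $\chi P_\lambda^\gamma=f^\gamma$ and $\overline\chi P_\mu^\gamma=g^\gamma$ for some $f,g\in\mathcal V$.

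The coefficient of $P_\mu$ in $f$ is $1$. Let $c$ be the coefficient of $P_\lambda$ in $g$. We have $f^\gamma\overline{P_\mu^\gamma}=P_\lambda^\gamma\overline{g^\gamma}$, and so \eqref{hankel} gives $\|P_\mu\|^2=\overline c\,\|P_\lambda\|^2$. Integrating the same identity against the Jacobi density of $\Delta_\gamma$ gives $\|P_\mu^\gamma\|_\gamma^2=\overline c\,\|P_\lambda^\gamma\|_\gamma^2$. By \eqref{norm}, applied to both root systems,
\[\prod_{\ip\alpha\gamma>0}\frac{g_\alpha(\langle\lambda+\tau+\rho(k),\alpha^\vee\rangle)}{g_\alpha(\langle\lambda+\rho(k),\alpha^\vee\rangle)}=1\,.\]
Now $g_\alpha(s+1)/g_\alpha(s)=1+k_\alpha(1-k_\alpha)/(s^2+s)$. Taking logarithms, multiplying by $M^2$ and letting $M\to\infty$, we obtain
\[\sum_{\ip\alpha\gamma>0}k_\alpha(1-k_\alpha)\frac{\langle\tau,\alpha^\vee\rangle}{\langle y,\alpha^\vee\rangle^2}=0\,.\]
By homogeneity this holds for all $y$ in the open dominant chamber. The functions $\langle y,\alpha^\vee\rangle^{-2}$ have different poles, so every term is zero. Since the possible $\tau$ span $\gamma^\perp$, the claim follows.
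\end{proof}

\subsection{The complete list}

\begin{thm}\label{jacobi}
For any $\G$ of rank $n\ge2$, any $k\ge0$ and any grading $\eta$, the following are equivalent:
\begin{enumerate}
\item[(a)] $v_k$ has a Gaussian formula of degree $2M+1$ for infinitely many $M$;
\item[(b)] $v_k$ has one for every $M\ge0$;
\item[(c)] $\eta=\gamma^\vee$ for a dominant root $\gamma$; the multiplicity on $\Delta\setminus\Phi$ is $0$ or $1$; and either $k_\gamma=1$ or $\Phi$ is of type $nA_1$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (a). Proposition~\ref{bethe} gives $\eta=\gamma^\vee$. If $\Delta\ne\Phi$, then some root outside $\Phi$ pairs positively with $\gamma$. If $\Phi$ is irreducible, then so does some root of $\Phi\setminus\{\gamma\}$. Hence Proposition~\ref{zeroone}, followed by Proposition~\ref{flat}, gives (c).

Assume (c). If $k_\gamma=1$, then (b) is Corollary~\ref{hybrid} with $t=0$ or $t=1$. For $\Phi$ of type $nA_1$ we use the method of \cite{BSX}, which already covers $C_n$. Let $k'\in\{0,1\}$ be the multiplicity outside $\Phi$. In the standard coordinates put
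\begin{align*}
y_i&=\cos2\pi x_i,& W'&=S_n,& V&=\textstyle\prod_{i<j}(y_i-y_j)&&\text{for }C_n,\ \gamma\text{ long};\\
y_i&=\cos\pi x_i,& W'&=W(D_n),& V&=\textstyle\prod_{i<j}(y_i^2-y_j^2)&&\text{for }B_n,\ \gamma\text{ short}.
\end{align*}
Then $\Pi_M$ is the space of $W'$-invariant polynomials of degree at most $M$ in each $y_i$. The measure $v_k\,dx$ becomes a multiple of $V^{2k'}\prod_i(1-y_i^2)^{k_\gamma-1/2}\,dy$ on $[-1,1]^n$.

Let $s$ be the degree of $V^{k'}$ in each variable. The $n$-fold product of the Gauss formula with $M+1+s$ nodes for $(1-y^2)^{k_\gamma-1/2}$ integrates $fV^{2k'}$ exactly for $f\in\Pi_{2M+1}$. Its grid is $W'$-stable, and we need one node for each orbit on which $V^{k'}\ne0$. The number of these orbits is the dimension of the space of functions on the grid that transform by the character $\det^{k'}$ of $W'$. Functions on the grid correspond bijectively to polynomials of degree at most $M+s$ in each variable. So this space is $V^{k'}\Pi_M$, which has dimension $N_M$.
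\end{proof}

\begin{cor}
With respect to the $m$-degree, the long hybrid density $|S^l|^2$ has Gaussian formulas for all $M$ in type $B_n$ $(n\ge2)$, and for only finitely many $M$ in types $C_n$ $(n\ge3)$, $F_4$ and $G_2$. With respect to the level it has them for all $M$ in every type.
\end{cor}

\section{Example: Cubature formulas for $G_2$}

\subsection{The $m$-degree}

Describe $\T$ by angles with $\theta_1+\theta_2+\theta_3=0$, so that the short roots give the characters $e^{i(\theta_j-\theta_k)}$ and the long roots give $e^{\pm3i\theta_j}$. Let $p$ be a real polynomial with $p(0)=1$ and no zeros in the closed unit disc, and put
\[v=\frac{|S|^2}{\prod_{j=1}^3|p(e^{3i\theta_j})|^2}\,,\qquad\vartheta(\theta)=(M+6)\theta-2\arg p(e^{3i\theta})\,.\]
The set $\mathcal F_M$ consists of the points of $F^\circ$ at which the three numbers $\vartheta(\theta_j)$ are congruent modulo $2\pi$. For large $M$ and $f$ of $m$-degree at most $2M+1$, formula \eqref{main} reads
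\[\int_\T fv=36\sum_{\mathcal F_M}\frac{fv}{\vartheta'(\theta_1)\vartheta'(\theta_2)+\vartheta'(\theta_1)\vartheta'(\theta_3)+\vartheta'(\theta_2)\vartheta'(\theta_3)}\,.\]
For $p(z)=1-tz$ this holds for every $M\ge0$, with
\[\vartheta'(\theta)=M+3+\frac{3(1-t^2)}{1-2t\cos3\theta+t^2}\,.\]
At $t=0$ we have $\vartheta'=M+6$, while as $t\to1$ we have $\vartheta'\to M+3$ away from the mirrors of the long roots. These are the orders of the nodes in \cite{MP} and \cite{MMP} respectively.

\subsection{The level}

Let $\alpha_1$ be the long simple root, so that $X_1$ and $X_2$ have levels $2$ and $1$. Here $h^l=3$ and $[P:L]=3$. For $f$ of level at most $2M+1$, the Gaussian formula \eqref{long} is
\[\int_\T f|S^l|^2=\frac4{(M+3)^2}\mathop{{\sum}'}_{2\lambda_1+\lambda_2\le M}\bigl(f\,|S^l|^2\bigr)\Bigl(\frac{(\lambda_1+1)\omega_1+\lambda_2\omega_2}{M+3}\Bigr),\]
where $\lambda_1,\lambda_2\ge0$ and the prime means that the terms with $\lambda_2=0$ are halved.

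\end{document}
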